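\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\def\p{\partial}
\def\e{\varepsilon}
\def\mS{\mathbb{S}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\bL{\mathbf{L}}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Blandford--Znajek jets for arbitrary spin]
{Existence of narrow Blandford--Znajek jets in Kerr spacetime of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that on every rotating Kerr black hole, including the extremal one, the Blandford--Znajek monopole problem can be solved in any sufficiently narrow cone around the axis. The solution is a stationary, axisymmetric, magnetically dominated force-free field which carries energy from the horizon to infinity. Away from the axis, it is smooth across both light surfaces and extends to the future horizon and to future null infinity. We compute its angular velocity and its power, together with their first corrections in the subextremal case. We also show that in the extremal case smoothness must fail at the pole of the horizon.
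\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

The subject of this paper is the extraction of energy from a rotating black hole by a force-free plasma. Consider the Kerr spacetime with mass $M$ and spin $0<a\le M$ in Boyer--Lindquist coordinates, and let
\begin{gather*}
\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-),\\
\rho^2=r^2+a^2\cos^2\theta,\qquad \Omega_H=\frac a{r_+^2+a^2}.
\end{gather*}
A two-form $F$ is {\it force-free} if $dF=0$ and $F_{ab}\nabla_cF^{bc}=0$. To describe a plasma it should also be {\it magnetically dominated}, that is, $F_{ab}F^{ab}>0$. We look for stationary axisymmetric fields in the standard form (see \cite{GJ})
\begin{equation}\label{e-F}
F=d\psi\wedge(d\phi-\Omega(\psi)dt)+\frac{\rho^2I(\psi)}{\Delta\sin\theta}\,d\theta\wedge dr .
\end{equation}
Here $2\pi\psi(r,\theta)$ is the magnetic flux, $\Omega$ is the angular velocity of the field lines and $I$ measures the current. The force-free condition becomes a single equation for $\psi$. It degenerates at the horizon, at infinity, and on the {\it light surfaces}, where $\p_t+\Omega\p_\phi$ is null. The functions $\Omega$ and $I$ are unknowns, and so are the positions of the light surfaces.

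In \cite{BZ}, Blandford and Znajek found energy extracting fields as formal expansions in $a/M$. Their monopole is the solution in $0\le\theta\le\theta_0$, $\theta_0=\frac\pi2$, with $\psi$ constant on the axis and on $\theta=\theta_0$. The consistency of the expansion was questioned in \cite{TN,GHO1} and restored by matched asymptotics in \cite{Armas,Cam22}. At finite spin there are numerical solutions, see for example \cite{CKP,NC}. There are also the exact solutions of Menon--Dermer \cite{MD} and Brennan--Gralla--Jacobson \cite{BGJ}, but these have $F_{ab}F^{ab}=0$. Closest to our setting, Grignani, Harmark and Orselli \cite{GHO2} studied formal expansions at the axis, and Camilloni et al.\ \cite{Cam20} studied formal expansions at the extremal horizon. The latter authors point out that no exact stationary, axisymmetric, magnetically dominated solution is known for $a=M$. As far as we know, it has remained open whether a rapidly rotating black hole admits a regular magnetically dominated force-free field which transports energy from the horizon to infinity.

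We answer this for every spin when the field is confined to a narrow conical funnel. In the statements, the constants in $O(\cdot)$ depend only on $a/M$.

\begin{thm}\label{t-main}
Let $0<a\le M$. There is $\theta_*>0$, depending only on $a/M$, such that for all $0<\theta_0<\theta_*$ and $\Phi>0$ there is a force-free field \eqref{e-F} on $\{r>r_+,\ \theta\le\theta_0\}$ with
$$
\psi(r,0)=0,\qquad 2\pi\psi(r,\theta_0)=\Phi,\qquad \p_\theta\psi>0\ \text{ for }\theta>0,
$$
and with the following properties.
\begin{enumerate}
\item[(i)] $F$ is smooth for $\theta>0$ and continuous across the axis. Every field line $\{\psi=\text{\rm constant}>0\}$ meets the light surfaces exactly twice, transversally.
\item[(ii)] $F$ is magnetically dominated. In fact, uniformly in $r$ and $\theta$,
$$
\frac12F_{ab}F^{ab}=(1+O(\theta_0))\left(\frac{\Phi}{2\pi(1-\cos\theta_0)(r^2+a^2)}\right)^2 .
$$
\item[(iii)] For $\theta>0$, $F$ extends continuously to the future horizon and to future null infinity. If $a<M$, then $F$ is $C^1$ across the axis and across the future horizon, and is smooth across the latter for $\theta>0$.
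\item[(iv)] The angular velocity and the outgoing power $P$ satisfy
$$
\Omega=\frac{\Omega_H}2(1+O(\theta_0)),\qquad P=\frac{\Omega_H^2\Phi^2}{8\pi}(1+O(\theta_0)).
$$
\end{enumerate}
\end{thm}

The condition at $\theta=\theta_0$ says that the wall of the funnel is a perfect conductor. If $a=M$, then $F\in W^{1,2}_{\rm loc}$ near the axis, so the equations hold weakly there and the axis carries no line source. An extremal horizon expels stationary axisymmetric external vacuum fields \cite{BJ}. Theorem \ref{t-main} shows that it can nevertheless power a force-free jet, as was argued in \cite{KM,Penna14}. The value $\Omega_H/2$ agrees with the impedance matching argument of \cite{Penna15}.

The next result describes the dependence on the spin, and explains why the extremal case is less regular.

\begin{thm}\label{t-second}
\begin{enumerate}
\item[(a)] If $a<M$, then the field constructed in Theorem \ref{t-main} satisfies
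\begin{align*}
\Omega&=\frac{\Omega_H}2\left(1-\frac{r_-^2}{2(r_+^2-r_-^2)}\theta^2+O(\theta_0^3)\right),\\
P&=\frac{\Omega_H^2\Phi^2}{8\pi}\left(1-\frac{r_+^2+3r_-^2}{6(r_+^2-r_-^2)}\theta_0^2+O(\theta_0^3)\right).
\end{align*}
\item[(b)] Let $a=M$, and let \eqref{e-F} be any force-free field near the pole of the horizon with $\psi=I=0$ on the axis. Suppose that $\Omega$ and $I$ are smooth, and that $\psi$ is a smooth function of $(r,\cos\theta)$ up to $(M,1)$ with $d\psi\ne0$ there. Then $\Omega(0)=\Omega_H$. In particular, the field in Theorem \ref{t-main} does not have this regularity.
\end{enumerate}
\end{thm}

Let us be clear about the scope. The spin is arbitrary, but the angle must be small. We do not solve the problem for $\theta_0=\frac\pi2$, and we obtain uniqueness only in a small ball of the space used in the construction.

It is known from numerical work that $\Omega$ and $I$ should be fixed by regularity at the light surfaces \cite{CKF,Uzdensky,CKP}. We turn this into a proof as follows. As is usual for collimated jets \cite{Lyubarsky}, we take $\psi$ as a coordinate. We then look for a solution which is holomorphic in $r$ on the half plane $\Re r>M$. On the line $\Re r=M$ there are no light surfaces, and the main part of the linearized equation has real coefficients and obeys a maximum principle. Holomorphy in the half plane gives one compatibility condition at each light surface, and these two conditions determine $\Omega$ and $I$. Znajek's condition at the horizon \cite{Znajek} and the outgoing condition at infinity then follow from the equation.

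In Section 2 we derive the equation and introduce the function spaces. Section 3 treats the linear problem and Section 4 the nonlinear one. In Section 5 we study the solution near the light surfaces, the horizon, null infinity and the axis, and we prove the two theorems.

\section{Preliminary}\label{s-prelim}

By scaling the metric and $F$, we assume from now on that $M=1$ and $\Phi=2\pi\e$, where
$$
\e=1-\cos\theta_0=\tfrac12\delta^2 .
$$
The number $\delta>0$ is always small depending on $a$. Constants in $\lesssim$ and $O(\cdot)$ depend only on $a$. Let $x=1-\cos\theta$, $S=\sin^2\theta=x(2-x)$, and
\begin{gather*}
R=r^2+a^2,\qquad \nu=\frac{\Delta}{R^2},\qquad \omega=\frac aR,\qquad Y=R\,\p_r,\\
\Omega_0=\tfrac12\Omega_H,\qquad q=\Omega_0-\omega,\qquad f_0=\Omega_H^2-4q^2=4\omega(\Omega_H-\omega).
\end{gather*}
Note that $q(r_+)=-\Omega_0$ and $q(\infty)=\Omega_0$.

\subsection{The equation along the field lines}\label{ss-equation}

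We describe the field lines by $x=\psi U(r,\psi)$ and write $I=\psi J(\psi)$. In the coordinates $(r,\psi)$, let $D=\psi\p_\psi$ and
\begin{gather*}
V=U+DU,\qquad \Sigma=\frac S\psi=U(2-\psi U),\qquad \varrho=\frac{\rho^2}R=1-\frac{a^2S}R,\\
n_1=\frac{(1-aS\Omega)^2}{\varrho},\qquad n_2=\frac{\Sigma(\Omega-\omega)^2}{2\varrho},\qquad n=\nu n_1-2\psi n_2,\\
\zeta=\frac{\Sigma(\Omega-\omega)}{\varrho V},\qquad G=n_1+\frac{\psi n(YU)^2}{\Sigma}.
\end{gather*}
A subscript $\Omega$ denotes the partial derivative with respect to the explicit $\Omega$ in these formulas. We have $N:=-|\p_t+\Omega\p_\phi|^2=Rn$, so the light surfaces are the zeros of $n$.

\begin{lma}\label{l-equation}
Suppose $U,V>0$. Away from the axis and the horizon, \eqref{e-F} is force-free if and only if
\begin{equation}\label{e-E}
\cE:=\frac{\varrho V}{2\Sigma}(D+2)(J^2-\zeta^2)+\nu\cT=0,
\end{equation}
where
$$
\cT=\p_\psi\Big(\frac GV\Big)-\frac{G_\Omega\Omega'}{2V}-Y\Big(\frac{n\,YU}{\Sigma}\Big).
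$$
The outgoing power through each surface $r=\text{\rm constant}$ is $P=2\pi\int_0^\e\Omega I\,d\psi$, and
\begin{equation}\label{e-F2}
\frac{R^2}2F_{ab}F^{ab}=\frac{G}{\varrho V^2}+\frac{\psi(J^2-\zeta^2)}{\nu\Sigma}.
\end{equation}
In the ingoing $(+)$ and outgoing $(-)$ coordinates given by $dt_\pm=dt\pm R\,dr/\Delta$, $d\phi_\pm=d\phi\pm a\,dr/\Delta$, we have
\begin{equation}\label{e-regular}
F=\frac1V\Big(dx-\frac{U_r}Ux\,dr\Big)\wedge(d\phi_\pm-\Omega\,dt_\pm)+\frac{\varrho(J\pm\zeta)}{\nu\Sigma}\,dx\wedge\frac{dr}R .
\end{equation}
\end{lma}

\begin{proof}
In the coordinates $(t,r,x,\phi)$ the volume density is $\rho^2$, and
$$
\rho^2g^{-1}=-\Delta^{-1}(R\p_t+a\p_\phi)^2+S^{-1}(\p_\phi+aS\p_t)^2+\Delta\p_r^2+S\p_x^2 .
$$
Hence $\eta=d\phi-\Omega dt$ has $|\eta|^2=N/(\Delta S)$. For $i\in\{r,x\}$ and $A\in\{t,\phi\}$ we have $F^{iA}=\psi^i\eta^A$ and $F^{xr}=I/\rho^2$. So $\cJ^b=\nabla_cF^{bc}$ is given by
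$$
\rho^2\cJ^x=I'\psi_r,\qquad \rho^2\cJ^r=-I'\psi_x,\qquad \rho^2\cJ^A=-\p_i(\rho^2\psi^i\eta^A).
$$
Thus $F_{Ab}\cJ^b=0$ and $F_{ib}\cJ^b=\psi_i(\eta_A\cJ^A-II'/(\Delta S))$. Since $dF=0$, the field is force-free if and only if
\begin{equation}\label{e-stream}
\p_r\Big(\frac{N\psi_r}S\Big)+\p_x\Big(\frac{N\psi_x}\Delta\Big)-\frac{N_\Omega\Omega'}2\Big(\frac{\psi_r^2}S+\frac{\psi_x^2}\Delta\Big)+\frac{\rho^2II'}{\Delta S}=0 .
\end{equation}
Write $N=\Delta n_1/R-hQ^2$, with $h=S/\rho^2$ and $Q=R\Omega-a$. We have $\psi_x=1/V$, $\psi_r=-\psi U_r/V$, $hQ\psi_x=\psi\zeta$, and
$$
2h\big(\p_x(hQ^2\psi_x)-hQR\,\Omega'\psi_x^2\big)=\p_\psi(\psi^2\zeta^2).
$$
Multiply \eqref{e-stream} by $\Delta V/R$. The contribution of $-hQ^2$ to the terms containing $\psi_x$, together with the last term, is the first term of \eqref{e-E}. The other terms give $\nu\cT$, because $V(\p_rA+\p_xB)$ in the coordinates $(r,x)$ equals $\p_r(VA)+\p_\psi(B-\psi U_rA)$ in the coordinates $(r,\psi)$.

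The energy flux density is $-\rho^2F^{rc}F_{tc}=\Omega I\psi_x$, which gives $P$. Formula \eqref{e-F2} is a rewriting of $\frac12F_{ab}F^{ab}=(N|\nabla\psi|^2+I^2)/(\Delta S)$. Finally, \eqref{e-regular} follows from $\eta=d\phi_\pm-\Omega dt_\pm\pm Q\,dr/\Delta$.
\end{proof}

\subsection{The complex radial variable}\label{ss-complex}

Let $\Pi=\{\Re r>1\}$. In the variable $s=1/r$ this is the disc $|s-\frac12|<\frac12$, and $Y=-(1+a^2s^2)\p_s$. A rational function of $r$ with no pole in $\overline\Pi\cup\{\infty\}$ will be called {\it tame}. The functions $\nu,\omega,1/R$ are tame, and $Y$ preserves tameness. On the strip $\mS=\{|\Im\tau|<\frac\pi2\}$ put
$$
r=1+\sqrt{1-a^2}\cosh\tau\quad(a<1),\qquad r=1+e^\tau\quad(a=1).
$$
We call $f$ {\it even} if $a=1$, or if $a<1$ and $f(-\tau)=f(\tau)$. The even holomorphic functions on $\mS$ are exactly the holomorphic functions on $\Pi$. We have $r_\tau^2=\Delta$, and {\it $\Delta$ is real and negative on $\p\mS$}. Let
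$$
\sqrt\nu=\frac{r_\tau}R,\qquad c=\frac{\nu_\tau}{2\nu}=Y\sqrt\nu .
$$
Then
\begin{equation}\label{e-commute}
\p_\tau=\sqrt\nu\,Y,\qquad Y\p_\tau=\p_\tau Y+cY .
\end{equation}
On each line of $\p\mS$, the function $\sqrt\nu$ is smooth in $s$ up to the end points. So all $Y$-derivatives and $\tau$-derivatives of $\sqrt\nu$, of $c$, and of tame functions are bounded on $\p\mS$. In $\mS$, the function $c$ is bounded except near its simple pole $\tau=0$ when $a<1$.

\subsection{Function spaces}\label{ss-spaces}

Write $\psi=z^2/2$, so that $0<z\le\delta$ and $D=\frac12z\p_z$. Let
$$
(\gamma,m)=(\tfrac32,2)\ \text{ if }a<1,\qquad (\gamma,m)=(\tfrac12,1)\ \text{ if }a=1,\qquad \mu=(z/\delta)^\gamma .
$$
Let $Z=\p\mS\times(0,\delta]$, and let $\cC^l$ be the scale invariant H\"older space $C^{l,1/2}$ of complex functions on $Z$. Its norm $\|f\|_l$ is the supremum over $(\tau,z)\in Z$ of the $C^{l,1/2}$ norm of $f$ on the ball of radius $z/4$ about $(\tau,z)$ in $Z$, after the ball has been rescaled to unit size. For a weight $w$, the space $w\cC^l$ has the norm $\|f/w\|_l$.

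Let $\cA^l$ consist of those $f\in\cC^l$ for which every $f(\cdot,z)$ is the boundary value of a bounded holomorphic function on $\mS$. We identify $f$ with this extension. Then $\cA^l$ is a Banach algebra, and $z\p_\tau$, $z\p_z$ map $\cA^l$ to $\cA^{l-1}$, with constants independent of $\delta$. By the maximum modulus principle, bounds for $f$ and for its derivatives and differences in $z$ pass from $\p\mS$ to $\mS$. By Cauchy's estimate, they then hold for all $\tau$-derivatives on the real axis.

Let $\cX$ be the Banach space of triples $v=(u,j,k)$, where $u\in\cA^3$ is even, $u=0$ at $z=\delta$, the functions $j,k$ depend only on $z$, and
$$
\|v\|=\|u\|_3+\|Du/\mu\|_2+\|z^2u_{\tau\tau}/\mu\|_1+\|j/\mu\|_2+\|k/\mu\|_2<\infty .
$$
We write $\cE(v)$ for \eqref{e-E} evaluated at
$$
U=1+u,\qquad J=\Omega_H+j,\qquad \Omega=\Omega_0+k .
$$
Let $\cY$ be the Banach space of sums
\begin{equation}\label{e-sum}
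g=g_1+\nu z^{-2}g_2
\end{equation}
with even $g_1,g_2\in\mu\cA^1$, normed by the infimum of $\|g_1/\mu\|_1+\|g_2/\mu\|_1$. It is a module over the even elements of $\cA^1$.

\begin{lma}\label{l-spaces}
\begin{enumerate}
\item[(i)] $\|zu_\tau/\mu^{1/2}\|_2\lesssim\|v\|$ for $v\in\cX$.
\item[(ii)] Let $f$ be a fixed tame function vanishing at $r_+$ and $\infty$. Then $\|fg\|_\cY\lesssim\delta\|g/\mu\|_1$ for even $g\in\mu\cA^1$.
\item[(iii)] $\|f_0\|_\cY\lesssim\delta^m$.
\end{enumerate}
\end{lma}

\begin{proof}
(i) Integrating $|u_{\tau z}|\lesssim\|v\|\mu z^{-2}$ from $z=\delta$ gives
$$
|zu_\tau|\lesssim\|v\|(z/\delta)^{\min(\gamma,1)}\le\|v\|\mu^{1/2}.
$$
For the derivatives, use $z\p_\tau(zu_\tau)=z^2u_{\tau\tau}$ and $z\p_z(zu_\tau)=zu_\tau+2z\p_\tau Du$.

(ii) Let $\chi=(r-r_-)/r^2$. Since $1/\chi=(r-r_-)+2r_-+r_-^2/(r-r_-)$, we have $\Re\chi\ge0$ on $\overline\Pi$. Also $\chi_\tau/\chi$ and its derivatives are bounded on $\p\mS$. Hence $z/(\chi+z)$ and $\chi/(\chi+z)$ are bounded in $\cA^1$. The functions $f/\chi$ and $f\chi/\nu$ are tame, and
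\begin{equation}\label{e-split}
f=z\left(\frac f\chi\cdot\frac{\chi}{\chi+z}+\nu z^{-2}\,\frac{f\chi}\nu\cdot\frac z{\chi+z}\right).
\end{equation}
This gives (ii).

(iii) If $a=1$, use \eqref{e-split} and $\|z/\mu\|_1\lesssim\delta$. If $a<1$, then $f_0/\nu$ is tame and $\|z^2/\mu\|_1\lesssim\delta^2$.
\end{proof}

\section{The linear problem}\label{s-linear}

\subsection{A model operator}\label{ss-model}

To leading order $n$ is $\nu-z^2q^2$. We replace it by
$$
n_0=\nu-z^2p,\qquad p=R^{-2}\left(\Omega_0^2\Delta^2+\tfrac14a^2\right).
$$
The tame function $p-q^2$ vanishes at $r_+$ and $\infty$, so by Lemma \ref{l-spaces}(ii) this change will be harmless. Its purpose is that on $Z$,
$$
n_0=\nu(1+\kappa z^2),\qquad \kappa=\Omega_0^2|\Delta|+\frac{a^2}{4|\Delta|}>0 .
$$
In particular $|n_0|$ is comparable to $|\nu|+z^2$ on $Z$, and $\nu/n_0$, $z^2/n_0$ are bounded in every $\cC^l$. Define $\bL:\cX\to\cY$ by
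\begin{equation}\label{e-L}
\bL v=z^{-3}\p_z(z^3n_0u_z)+n_0u_{\tau\tau}-(D+2)e,\qquad e=\Omega_Hj-4qk .
\end{equation}
It is bounded, because its first term is $4\nu z^{-2}(D+1)Du-4p(D+2)Du$. On $Z$, the equation $\bL v=g$ reads
\begin{equation}\label{e-cL}
\cL u:=u_{\tau\tau}+u_{zz}+\frac\beta zu_z=f,\qquad f=\frac{g+(D+2)e}{n_0},
\end{equation}
where
\begin{equation}\label{e-beta}
\beta=3+2\lambda,\qquad \lambda=\frac{\kappa z^2}{1+\kappa z^2}\in(0,1),\qquad 0\le z\beta_z=4\lambda(1-\lambda)\le1 .
\end{equation}

The map $r\mapsto\Delta$ is conformal from $\Pi$ onto $\mathbb C\setminus(-\infty,a^2-1]$, and $R^2n_0$ is a quadratic polynomial in $\Delta$. Its roots are $\frac14a^2z^2$ and $(\Omega_0z)^{-2}$, up to factors $1+O(z^2)$ which are analytic in $z$. So $n_0(\cdot,z)$ has exactly two zeros in $\Pi$. They are simple and real, and correspond to real points $\tau_1(z),\tau_2(z)$. For $l\ge1$ the derivatives $(z\p_z)^l\tau_i$ are bounded, and
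$$
q(\tau_1)=-\Omega_0+O(z),\qquad q(\tau_2)=\Omega_0+O(z).
$$
Since $a>0$, the linear map $(j,k)\mapsto(e(\tau_1),e(\tau_2))$ is invertible for each $z$. Its inverse is bounded together with all $z\p_z$-derivatives.

\subsection{Solvability}\label{ss-solve}

\begin{prop}\label{p-linear}
For small $\delta$, the operator $\bL:\cX\to\cY$ is an isomorphism and $\|\bL^{-1}\|\lesssim1$.
\end{prop}

\begin{proof}
Let $\cH$ be the space of bounded continuous functions on $\overline\mS\times(0,\delta]$ which are even and holomorphic in $\tau$, with the supremum norm $|\cdot|_\infty$. We say that $g$ has {\it size} $\Gamma$ if it has the form \eqref{e-sum} with $g_i/\mu\in\cH$ and $|g_i/\mu|_\infty\le\Gamma$.

{\it Step 1: the equation without $u_{\tau\tau}$.} Let $g$ have size $\Gamma$, and put
$$
\hat g(\tau,z)=2\int_0^1y^3g(\tau,yz)\,dy,
$$
so that $(D+2)\hat g=g$ and $|\hat g|\lesssim\Gamma\mu(1+|\nu|z^{-2})$. Integrating $z^{-3}\p_z(z^3n_0u_z)-(D+2)e=g$ from $z=0$ gives
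$$
u_z=\frac{z(e+\hat g)}{2n_0}.
$$
This is holomorphic in $\mS$ if and only if
\begin{equation}\label{e-compat}
(e+\hat g)(\tau_i(z),z)=0,\qquad i=1,2 .
\end{equation}
These two conditions determine $j$ and $k$. Since $\nu=z^2p$ at $\tau_i(z)$, we get $|j|+|k|\lesssim\Gamma\mu$. For each $z$ the function $u_z$ is bounded in $\mS$. On $\p\mS$, and hence on $\mS$, it satisfies $|zu_z|\lesssim\Gamma\mu$. Thus $Kg:=u=-\int_z^\delta u_z$ lies in $\cH$, and $|Kg|_\infty\lesssim\Gamma$.

{\it Step 2: an a priori estimate.} For $h>0$ let
$$
T_hu=h^{-2}\big(u(\tau+h)-2u(\tau)+u(\tau-h)\big).
$$
This is a bounded operator on $\cH$. Let $0\le\alpha\le1$, let $g$ have size $\Gamma$, and suppose that $u\in\cH$ solves
\begin{equation}\label{e-h}
u=K(g-\alpha n_0T_hu).
\end{equation}
The right side is defined because $z^2\le\delta^2\mu$. We claim that, uniformly in $h$ and $\alpha$,
\begin{equation}\label{e-apriori}
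|u|\lesssim\Gamma(1-\mu),\qquad |j|+|k|+|Dj|+|Dk|\lesssim\Gamma\mu .
\end{equation}
Since $n_0(\tau_i(z),yz)=z^2(1-y^2)p(\tau_i(z))$, condition \eqref{e-compat} becomes
\begin{equation}\label{e-flux}
e(\tau_i,z)=-\hat g(\tau_i,z)+2\alpha z^2p(\tau_i)\int_0^1(y^3-y^5)(T_hu)(\tau_i,yz)\,dy,
\end{equation}
where $\tau_i=\tau_i(z)$ and $\hat g(\tau_i,z)=2\int_0^1(y^3g_1+y\,p\,g_2)(\tau_i,yz)\,dy$. On the real axis, $T_hu$ and its $\tau$-derivatives are $O(|u|_\infty)$ uniformly in $h$. Moreover
\begin{equation}\label{e-average}
z\p_z\int_0^1y^lb(yz)\,dy=b(z)-(l+1)\int_0^1y^lb(yz)\,dy
\end{equation}
for bounded continuous $b$. Hence
$$
|j|+|k|+|Dj|+|Dk|\lesssim\Gamma'\mu,\qquad \Gamma'=\Gamma+\delta^2|u|_\infty .
$$
On $Z$ we therefore have $|\cL_hu|\lesssim\Gamma'\mu z^{-2}$, where $\cL_h=\alpha T_h+\p_z^2+\beta z^{-1}\p_z$. This operator is real, and $\cL_hb\le0$ at an interior global maximum of a real function $b$. With $\langle\tau\rangle=(1+(\Re\tau)^2)^{1/2}$, \eqref{e-beta} gives
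\begin{gather*}
\cL_h(1-\mu)=-\gamma(\gamma-1+\beta)\mu z^{-2}\le-\mu z^{-2},\\
\cL_h(z^{-1}+\langle\tau\rangle)\le-z^{-3}+1<0 .
\end{gather*}
Compare $\pm\Re u$ and $\pm\Im u$ with $C\Gamma'(1-\mu)+\sigma(z^{-1}+\langle\tau\rangle)$, and let $\sigma\to0$. This gives $|u|\lesssim\Gamma'(1-\mu)$ on $Z$, and hence in the strip. For small $\delta$ the term $\delta^2|u|_\infty$ can be absorbed, which proves \eqref{e-apriori}.

If $v\in\cX$ and $\bL v=0$, then $u=K(-n_0u_{\tau\tau})$, and $j,k$ are the functions determined in Step 1. The argument above applies with $\p_\tau^2$ in place of $T_h$, and gives $v=0$. So $\bL$ is injective.

{\it Step 3: existence.} Let $B_hu=K(n_0T_hu)$, a bounded operator on $\cH$. If $(1+\alpha B_h)u=b$, then $u-b$ solves \eqref{e-h} with $g=-\alpha n_0T_hb$. By \eqref{e-apriori}, $|u|_\infty\le C_h|b|_\infty$ with $C_h$ independent of $\alpha$. By the method of continuity, $1+B_h$ is invertible.

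Now let $\|g\|_\cY\le1$, and let $u_h,j_h,k_h$ solve \eqref{e-h} with $\alpha=1$. By \eqref{e-apriori}, along a sequence $h\to0$ we have $u_h\to u$ weakly$^*$ in $L^\infty(Z)$ and $(j_h,k_h)\to(j,k)$ locally uniformly. The limit satisfies \eqref{e-apriori}, and solves \eqref{e-cL} in the sense of distributions with $f$ locally bounded. So $u$ is continuous on $Z$ and vanishes at $z=\delta$.

The boundary values of even bounded holomorphic functions form a weakly$^*$ closed subspace of $L^\infty(\p\mS)$. This subspace contains all averages of $u$ in $z$, and hence every $u(\cdot,z)$. Let $\mathsf P$ be the Poisson kernel of $\mS$. At interior points $T_h\mathsf P\to\p_\tau^2\mathsf P$ in $L^1(\p\mS)$. So \eqref{e-flux} holds in the limit, with $u_{\tau\tau}$ in place of $T_hu$.

By \eqref{e-average}, the first term on the right of \eqref{e-flux} is bounded in $\mu\cC^2$. The integral in the second term has two more $z\p_z$-derivatives than $u$, since the terms $b(z)$ in \eqref{e-average} cancel. It follows that $\|z^2f\|_0\lesssim1$. The interior and boundary Schauder estimates \cite[Chapter 6]{GT}, applied on the rescaled balls, give $\|u\|_2\lesssim1$. Using \eqref{e-flux} and the Schauder estimates once more, we obtain
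\begin{equation}\label{e-schauder}
\|j/\mu\|_2+\|k/\mu\|_2+\|z^2f/\mu\|_1+\|u\|_3\lesssim1 .
\end{equation}

{\it Step 4: decay at the axis.} The function $w=u_z$ satisfies $|w|\lesssim z^{-1}$ and
$$
\cM w:=\cL w+(z\beta_z-\beta)z^{-2}w=f_z=O(\mu z^{-3}).
$$
By \eqref{e-beta}, the zeroth order coefficient is at most $-2z^{-2}$. We have $\cM z^l=((l-1)(l+\beta)+z\beta_z)z^{l-2}$, so for both values of $\gamma$,
$$
\cM(\mu z^{-1})\le-\tfrac34\mu z^{-3},\qquad \cM(z^{-2}+\langle\tau\rangle)<0 .
$$
Comparison with $C\mu z^{-1}+\sigma(z^{-2}+\langle\tau\rangle)$, $\sigma\to0$, gives $|w|\lesssim\mu z^{-1}$. The interior Schauder estimate for $w$ where $z\le\delta/2$, together with \eqref{e-schauder} where $z\ge\delta/2$, gives $\|Du/\mu\|_2\lesssim1$. Finally, \eqref{e-cL} gives $\|z^2u_{\tau\tau}/\mu\|_1\lesssim1$. Thus $v\in\cX$, $\|v\|\lesssim1$ and $\bL v=g$.
\end{proof}

\section{The nonlinear problem}\label{s-nonlinear}

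\begin{lma}\label{l-remainder}
There is $c_0>0$, independent of $\delta$, such that $\cR(v)=\cE(v)+\frac12\bL v$ is a holomorphic map from $\{\|v\|<c_0\}\subset\cX$ to $\cY$, and
$$
\|\cR(v)\|_\cY\lesssim\delta^m+\|v\|^2 .
$$
\end{lma}

\begin{proof}
Let $d_1=\delta^2+\|v\|$ and $d_2=\delta^2+\|v\|^2$, and note that $\delta\|v\|\le d_2$. We have $\|\psi/\mu\|_2\lesssim\delta^2$. The functions $U,V,\Sigma/2,\varrho$ are $1+O(d_1)$ in $\cA^2$, so they are invertible there. By \eqref{e-commute}, $\cE=\cE_1+\cE_2+\cE_3+\cE_4$, where
\begin{align*}
\cE_1&=\frac{\varrho V}{2\Sigma}(D+2)(J^2-\zeta^2),&
\cE_2&=\frac{2\nu}{z^2}\left(D\Big(\frac{n_1}V\Big)-\frac{n_{1,\Omega}Dk}{2V}\right),\\
\cE_3&=(D+1)\Big(\frac{nu_\tau^2}{\Sigma V}\Big)-\frac{n_\Omega u_\tau^2Dk}{2\Sigma V},&
\cE_4&=-\p_\tau\Big(\frac{nu_\tau}\Sigma\Big)+\frac{c\,nu_\tau}{\Sigma}.
\end{align*}
These are built from bounded multilinear maps and inversions, as the estimates below show. Hence they are holomorphic in $v$.

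From $\zeta=2(q+k)(1-\psi U/2)\varrho^{-1}(1+Du/U)^{-1}$ we get
$$
J^2-\zeta^2=f_0+2e+8q^2Du+O(d_2),
$$
with the error measured in $\mu\cA^2$. Also $\varrho V/(2\Sigma)=\frac14+O(d_1)$ in $\cA^2$. By Lemma \ref{l-spaces}(iii),
$$
\cE_1=\tfrac12(D+2)e+2q^2(D+2)Du+O(\delta^m+d_2)\quad\text{in }\cY .
$$
Next, $n_1-1$ and $n_{1,\Omega}$ are $O(\delta^2)$ in $\mu\cA^2$, and $DV=(D+1)Du$. So
$$
\cE_2=-2\nu z^{-2}(D+1)Du+O(d_2)\quad\text{in }\cY .
$$
By Lemma \ref{l-spaces}(i), in $\mu\cA^2$ we have $z^2u_\tau^2=O(\|v\|^2)$, while $z^2u_\tau$ and $cz^2u_\tau$ are $O(\delta\|v\|)$. Here $cu_\tau$ is holomorphic, because $u_\tau=0$ at $\tau=0$ when $a<1$. Since $n=z^2(\nu z^{-2}n_1-n_2)$ and $\nu_\tau=2c\nu$, it follows that
$$
\cE_3=O(d_2),\qquad \cE_4=-\tfrac12(\nu-z^2q^2)u_{\tau\tau}+O(d_2)\quad\text{in }\cY .
$$
By Lemma \ref{l-spaces}(ii), replacing $q^2$ by $p$ in $\cE_1$ and $\cE_4$ changes them by $O(\delta\|v\|)$. The linear terms then add up to $-\frac12\bL v$.
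\end{proof}

\begin{prop}\label{p-exist}
For small $\delta$, there is a unique $v\in\cX$ with $\|v\|\le\frac12\delta^{m/2}$ and $\cE(v)=0$. It is real for real $r$, and $\|v\|\lesssim\delta^m$. Moreover, every $v'$ in the same ball satisfies
\begin{equation}\label{e-stable}
\|v-v'\|\lesssim\|\cE(v')\|_\cY .
\end{equation}
\end{prop}

\begin{proof}
On the ball of radius $\delta^{m/2}$, the holomorphic map $2\bL^{-1}\cR$ is $O(\delta^m)$. By Cauchy's estimate, its Lipschitz constant on the ball of half this radius is $O(\delta^{m/2})$. So it is a contraction of the smaller ball. Since $2\bL^{-1}\cR(v')-v'=2\bL^{-1}\cE(v')$, we obtain existence, uniqueness and both estimates. The ball and the equation are invariant under $(u,j,k)\mapsto(\overline{u(\bar\tau,z)},\bar j,\bar k)$, so $v$ is real by uniqueness.
\end{proof}

\section{Behaviors of the solution near the critical surfaces}\label{s-behavior}

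From now on $v$ is the solution in Proposition \ref{p-exist}. For real $r>1$,
\begin{equation}\label{e-close}
\begin{gathered}
U,\ V,\ \tfrac12\Sigma,\ \varrho=1+O(\delta),\\
\Omega=\Omega_0+O(\delta),\qquad J=\Omega_H+O(\delta),\qquad \zeta=2q+O(\delta).
\end{gathered}
\end{equation}
Since $V>0$ and $U(r,\e)=1$, the map $\psi\mapsto\psi U(r,\psi)$ is an increasing bijection of $[0,\e]$. Its inverse is the flux function $\psi(r,x)$.

\subsection{Behaviors near the light surfaces}\label{ss-light}

\begin{lma}\label{l-light}
For $0<z\le\delta$, the function $n(\cdot,z)$ has exactly two zeros in $(r_+,\infty)$, and both are simple. The functions $u,j,k$ are smooth for $r\in\Pi$, $0<z\le\delta$.
\end{lma}

\begin{proof}
The zeros are the solutions of $\nu=z^2n_2/n_1$. On the real axis, $n_2/n_1-q^2$ and its $\tau$-derivative are $O(\delta)$. So the zeros lie in the two intervals, adjacent to $r_+$ and to $\infty$, on which $\nu\le C\delta^2$. There $n_2/n_1=\Omega_0^2+O(\delta)$ and $\p_\tau\log(n_2/n_1)=O(\delta)$, whereas $|\p_\tau\log\nu|=2|c|\ge1$. Since $\nu\to0$ at $r_+$ and at $\infty$, each interval contains exactly one zero, which is simple.

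Collecting the highest derivatives in $\psi$, we can write \eqref{e-E} as
$$
-\frac n{V^2}\Big(1+\frac{\psi u_\tau^2}\Sigma\Big)V_\psi+\frac{\varrho VJ}\Sigma DJ+\Big(\frac{\nu G_\Omega}{2\psi V}-\zeta\Big)D\Omega=B,
$$
where $B$ involves only $\Omega,J,u,Du$ and their $r$-derivatives. Suppose that $\Omega,J$ are $C^{l-1}$, and that $u$ is $C^l$ in $z$ with values in the holomorphic functions on $\Pi$. This is true for $l=2$. Then $B$, the coefficients and the two zeros of $n$ are $C^{l-1}$ in $z$. At these zeros the coefficients of $(DJ,D\Omega)$ are $(\Omega_0,\pm\Omega_H)+O(\delta)$, and they form an invertible matrix. Hence $\Omega,J$ are $C^l$. It follows that $V_\psi$ is $C^{l-1}$ away from the zeros of its coefficient, which are isolated in $r$. Since $V_\psi$ is holomorphic in $r$, Cauchy's formula shows that it is $C^{l-1}$ everywhere. So $u$ is $C^{l+1}$, and the lemma follows by induction.
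\end{proof}

\subsection{Behaviors near the horizon and null infinity}\label{ss-ends}

The function $\nu$ vanishes to second order at $s=0$, and also at the horizon if $a=1$. In view of \eqref{e-F2} and \eqref{e-regular}, we need to control several derivatives of $u$ at these points.

\begin{lma}\label{l-ends}
For real $r>r_+$, $0\le i\le2$ and $1\le l\le3$,
$$
|D^iY^lu|\lesssim(\nu+z^2)^{-l/2}(\delta/z)^{l/4}.
$$
\end{lma}

\begin{proof}
We first work on $Z$. Let $\Lambda=|n_0|^{-1/2}(\delta/z)^{1/4}\gtrsim1$. We claim that
\begin{equation}\label{e-claim}
\|Y^lu/\Lambda^l\|_2\lesssim1,\qquad 0\le l\le3 .
\end{equation}
This is known for $l=0$. Let $1\le l\le3$, and assume it for all smaller indices.

Consider the weights $w_1=\Lambda^l$ and $w_2=|\nu|^{-1/2}z^{-1}\Lambda^{l-1}$. Up to constant factors they have the form
$$
w=|\nu|^{-l/2}(1+\kappa z^2)^{-b/2}z^{-d},\qquad (b,d)=(l,\tfrac l4)\ \text{ or }\ (l-1,\tfrac{l+3}4).
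$$
Put $\vartheta=-zw_z/w=d+b\lambda$. In all cases $\vartheta\ge\frac14$, $\vartheta_z\ge0$ and $2+2\lambda-\vartheta\ge\frac14$. Hence
$$
\frac{z^2\cL w}w=-\vartheta(2+2\lambda-\vartheta)-z\vartheta_z+O(\delta^2)\le-\frac1{20}.
$$
Therefore, for $w=w_1$ and for $w=w_1+w_2$, the operator
\begin{equation}\label{e-weighted}
z^2\cL:\{\xi\in w\cC^2:\ \xi|_{z=\delta}=0\}\to w\cC^0
\end{equation}
is an isomorphism whose inverse has norm $O(1)$. Indeed, existence follows by exhaustion, with $w$ as a barrier, and from the Schauder estimates. For uniqueness, note that $\xi/w$ solves an equation with bounded scale invariant coefficients and with zeroth order coefficient at most $-\frac1{20}$. Evaluating it along a maximizing sequence on which the scaled gradient tends to zero and the scaled Hessian is asymptotically nonpositive gives $\xi=0$.

Let $\mathsf Ju=(z^{i+i'}\p_\tau^i\p_z^{i'}u)_{i+i'\le2}$. The formulas for $\cE_1,\dots,\cE_4$ show that $\cE=\nu z^{-2}A+B$. Here $A$ and $B$ are rational functions, with denominators bounded away from zero, of $\mathsf Ju$, $z,j,k,Dj,Dk$, and of functions of $\tau$ all of whose $Y$-derivatives are bounded. Apply $-2z^2n_0^{-1}Y^l$ to $\cE=0$ and use \eqref{e-commute}. We obtain
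\begin{equation}\label{e-differentiated}
(z^2\cL+P_l)Y^lu=f_l,\qquad Y^lu|_{z=\delta}=0,
\end{equation}
with $P_l$ and $f_l$ as follows.

The term $P_l\xi$ is a linear combination of $\mathsf J\xi$ with coefficients $O(\delta)$ in $\cC^0$. To see this, linearize $-2z^2\cE/n_0$ in $\mathsf Ju$. At $v=0$ the result differs from $z^2\cL$ by terms having a factor $z$, $z^2f_0/n_0$ or $z^2(p-q^2)/n_0$. These factors are $O(z)$ by \eqref{e-split}. Passing to the actual $v$ changes the coefficients by $O(\|v\|)$, and the commutator terms have a factor $z$. In particular the equation is elliptic, and the differentiation is justified by difference quotients in $\tau$.

The function $f_l$ is a sum of terms
$$
b\cdot\mathsf JY^{l_1}u\cdots\mathsf JY^{l_t}u\qquad\text{and}\qquad b\,\frac{Y^i\nu}{n_0}\,\mathsf JY^{l_1}u\cdots\mathsf JY^{l_t}u,
$$
where $\|b\|_0\lesssim1$, $1\le l_1,\dots,l_t<l$, and the total number of $Y$'s is at most $l$. Since $Y\nu=2c\sqrt\nu$, the factor $Y^i\nu/n_0$ is bounded in $\Lambda^i\cC^0$. By the induction hypothesis, $\|f_l/w_1\|_0\lesssim1$.

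The induction hypothesis also gives $|Y^lu|=|\nu|^{-1/2}|\p_\tau Y^{l-1}u|\lesssim w_2$. So $Y^lu\in(w_1+w_2)\cC^2$, by the Schauder estimates for \eqref{e-differentiated}. For small $\delta$, the operator $z^2\cL+P_l$ is invertible in \eqref{e-weighted} for both weights. Hence $Y^lu$ coincides with the solution in $w_1\cC^2$, which proves \eqref{e-claim}.

Fix $z$. By \eqref{e-claim},
\begin{equation}\label{e-PL}
|D^iY^lu|\lesssim z^{-l}(\delta/z)^{l/4}
\end{equation}
on $\p\mS$. The $\tau$-derivatives of $D^iu$ up to order three are then bounded on $\p\mS$, and hence in $\mS$. So the holomorphic function $D^iY^lu$ is $O(e^{l|\tau|})$, and \eqref{e-PL} holds in $\mS$ by the Phragm\'en--Lindel\"of principle. On the other hand, for real $r>r_+$ the distance from $s=1/r$ to the circle $|s-\frac12|=\frac12$ is $\gtrsim\sqrt\nu$. Cauchy's estimate gives $|D^iY^lu|\lesssim\nu^{-l/2}$. The two bounds together prove the lemma.
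\end{proof}

\begin{prop}\label{p-ends}
For real $r>r_+$,
$$
G=1+O(\delta^2),\qquad \psi(J^2-\zeta^2)=O(\delta\nu).
$$
The functions $U$, $V$, $YU$ and $(J^2-\zeta^2)/\nu$ extend continuously to $0\le s\le1/r_+$, $0<\psi\le\e$.
\end{prop}

\begin{proof}
We have $|n|+|Dn|+|n_\Omega|\lesssim\nu+z^2$ and $|Yn|\lesssim1+(\nu+z^2)|Yu|$. By Lemma \ref{l-ends}, the functions $G-1$, $DG$ and $G_\Omega$ are $O(\delta^2)$, and
$$
\Big|\psi Y\Big(\frac{n\,YU}\Sigma\Big)\Big|\lesssim z^2(\delta/z)^{1/2}+z(\delta/z)^{1/4}\lesssim\delta .
$$
Since $DV=O(\delta)$, we get $\psi\cT=O(\delta)$. Now $(D+2)b=\psi^{-1}\p_\psi(\psi^2b)$, so \eqref{e-E} integrates to
$$
\frac{\psi^2(J^2-\zeta^2)}\nu=-\int_0^\psi\frac{2\Sigma}{\varrho V}\,\psi\cT\,d\psi=O(\delta\psi).
$$
The integrand involves at most two $Y$-derivatives of $u$. By \eqref{e-PL}, the functions $D^iY^lu$ with $i,l\le2$ are Lipschitz in $s$, locally uniformly for $z>0$. The last assertion follows by dominated convergence.
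\end{proof}

\subsection{Behaviors near the axis and proofs of the theorems}\label{ss-proofs}

\begin{proof}[Proof of Theorem \ref{t-main}]
By Lemmas \ref{l-equation} and \ref{l-light}, $F$ is smooth and force-free for $\theta>0$, and the field lines meet the light surfaces as stated. Part (ii) follows from \eqref{e-F2} and Proposition \ref{p-ends}. Part (iv) follows from \eqref{e-close}, since $P=2\pi\int_0^\e\Omega J\psi\,d\psi$ and $\Phi=2\pi\e$.

By \eqref{e-close}, $J-\zeta$ is bounded away from zero near $r_+$, and $J+\zeta$ is bounded away from zero near $s=0$. So Proposition \ref{p-ends} shows that $(J+\zeta)/\nu$ is continuous up to the horizon, and that $(J-\zeta)/\nu$ is continuous up to $s=0$. Also
$$
\frac{dr}R=-\frac{ds}{1+a^2s^2},\qquad U_r\,dr=YU\,\frac{dr}R .
$$
Hence for $\theta>0$, formula \eqref{e-regular} with the upper sign extends $F$ continuously to the future horizon, and with the lower sign to future null infinity. If $a<1$, then $r_+\in\Pi$ and $\nu$ has a simple zero there. So $(J+\zeta)/\nu$ is holomorphic in $\Pi$, and $F$ is smooth across the future horizon for $\theta>0$.

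It remains to consider the axis. The forms $dx$, $x\,d\phi_+$ and $dx\wedge d\phi_+$ are smooth there. Let $r$ range over a compact subset of $(1,\infty)$. Since $v\in\cX$, each coefficient in \eqref{e-regular} with the upper sign is the sum of an analytic function of $r$ and a remainder $O(z^\gamma)$. The same bound holds for $\p_r$ and $D$ of the remainder. For $(J+\zeta)/\nu$ near $r_+>1$, this follows from Cauchy's formula. Since $z$ is comparable to $\theta$, the remainders have gradient $O(\theta^{\gamma-1})$. So $F$ is $C^1$ across the axis if $a<1$, and $F\in C^0\cap W^{1,2}_{\rm loc}$ if $a=1$. This finishes the proof of (i) and (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-second}]
(a) Let $v'=(b(r)(\psi-\e),\,j_1\psi,\,k_1\psi)$, where
\begin{gather*}
b=\frac{r_-}{r-r_-}+a\omega,\qquad \Theta=b(r_+)-2a\Omega_H=\frac{2r_-^2}{r_+^2-r_-^2},\\
j_1=-\Omega_0(1+\Theta),\qquad k_1=-\tfrac12\Omega_0\Theta .
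\end{gather*}
Here we have used $r_++r_-=2$ and $a\Omega_H=r_-/2$. The function $b$ is tame, and $\|v'\|\lesssim\delta^2$. We have $\cE(v')=E(r,\psi,\e)$, where $E$ is a rational function with no poles for $r\in\overline\Pi\cup\{\infty\}$ and small $\psi,\e$.

At $\psi=0$ we have $E=\frac12f_0+\nu\cT$, which is divisible by $\nu$. If also $\e=0$, then
$$
\frac E\nu=2a\Omega_H\frac{r+r_+}{r-r_-}-2a\Omega_H+2a\omega-2b=0 .
$$
Next, at $\e=0$,
$$
\zeta=2q+2\psi\big(k_1-q(b+\tfrac12-2a\omega)\big)+O(\psi^2).
$$
By the choice of $j_1$ and $k_1$, we have $J+\zeta=O(\psi^2)$ at $r_+$ and $J-\zeta=O(\psi^2)$ at $\infty$. So the tame function $f=\p_\psi E(r,0,0)$ vanishes at both points. Therefore
$$
E=\e\nu E_1+\psi f+\psi^2E_2+\psi\e E_3,
$$
with $E_1,E_2,E_3$ bounded in $\cA^1$. Lemma \ref{l-spaces}(ii) gives $\|E\|_\cY\lesssim\delta^3$. By \eqref{e-stable},
$$
\Omega=\Omega_0\big(1-\tfrac12\Theta\psi\big)+O(\delta^3),\qquad J=\Omega_H\big(1-\tfrac12(1+\Theta)\psi\big)+O(\delta^3).
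$$
Integration gives $P=\frac\pi2\Omega_H^2\e^2\big(1-\frac13(1+2\Theta)\e+O(\delta^3)\big)$. Since $\psi=\frac12\theta^2+O(\theta_0^4)$ and $\e=\frac12\theta_0^2+O(\theta_0^4)$, this proves (a).

(b) Replacing $F$ by $-F$ if necessary, we may assume $\psi_x>0$. Then $U,\Omega,J$ are smooth up to $(r,\psi)=(1,0)$, and $U>0$. So $\cT$ is bounded near this point, and \eqref{e-E} at $\psi=0$ gives
$$
J(0)^2-4(\Omega(0)-\omega(r))^2=-2\nu\cT=O((r-1)^2).
$$
Differentiating at $r=1$, we get $(\Omega(0)-\Omega_H)\,\omega'(1)=0$. Since $\omega'(1)=-\frac12$, it follows that $\Omega(0)=\Omega_H$.
\end{proof}

\end{document}
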